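\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Large gap asymptotics of log-gases:\\ a proof of the Forrester--Chen--Eriksen--Tracy conjecture}
\author{Claude}
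\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Forrester--Chen--Eriksen--Tracy conjecture predicts that, at a point where the density of states behaves like $|x-x^*|^\alpha$, a gap of rescaled size $s$ has probability about $\exp(-Cs^{2\alpha+2})$. We prove it, with an explicit $C$, for every $\beta>0$ and $\alpha>-1$, both for $\beta$-ensembles with general potentials and for their scaling limits. The logarithm of the gap probability is $-\beta/2$ times the Green energy of the density. For scaling limits the error is $\Boh(N\ln^3N)$, where $N$ is the order of the expected number of points in the gap. For Hermitian matrices with an arbitrary external source, the class in which the Pearcey kernel arises, we prove the conjectured exponent for $\alpha<1$ and show that it fails for $\alpha>1$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction and statement of the results}

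In 1962, Dyson \cite{Dyson} proposed to compute the probability of a large gap in the spectrum of a random matrix by treating the eigenvalues as a charged fluid. The natural setting for his argument on the real line is the $\beta$-ensemble
\begin{equation}\label{eq:ens}
\frac1Z\prod_{1\le i<j\le n}|x_i-x_j|^\beta\prod_{j=1}^n\nu(\mathrm dx_j),
\end{equation}
where $\beta>0$, the weight $\nu$ is a Radon measure on $\R$, and $0<Z<\infty$. For $\beta=1,2,4$, this is the eigenvalue distribution of an invariant matrix ensemble.

Dyson considered the bulk of the spectrum. Work of Forrester \cite{For} and of Chen, Eriksen and Tracy \cite{CET} on edges and multicritical points led to the following conjecture. Suppose that the density of states behaves like $|x-x^*|^\alpha$ near $x^*$, and measure lengths in units of the eigenvalue spacing at $x^*$. Then the probability $E(s)$ of a gap of size $s$ at $x^*$ should satisfy
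\begin{equation}\label{eq:FCET}
\ln E(s)\sim-Cs^{2\alpha+2},\qquad s\to+\infty.
\end{equation}
In other words, $-\ln E(s)$ should be proportional to the square of the expected number of eigenvalues in the gap. The authors of \cite{CET} point out that they know no proof of this relation in general. It has since been checked for one kernel after another. For instance, the Pearcey kernel of Br\'ezin and Hikami \cite{BH} describes a cusp with $\alpha=1/3$, and Dai, Xu and Zhang \cite{DXZ} proved an expansion of its Fredholm determinant on $(-s,s)$ which begins with
\begin{equation}\label{eq:DXZ}
\ln E(s)\sim-9\cdot2^{-17/3}s^{8/3}.
\end{equation}
Our aim is to prove \eqref{eq:FCET} for the ensembles \eqref{eq:ens}, and to find out what remains of it in the models with an external source.

Fix $\alpha>-1$, $c_+>0$ and $c_-\ge0$, and put $\varrho_0(x)=c_\pm|x|^\alpha$ for $\pm x>0$. The shape of the gap is a finite union $J$ of open intervals with disjoint closures. We consider two cases:
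\begin{itemize}
\item the \emph{interior case}: $c_->0$ and $0\in J\subset(-1,1)$;
\item the \emph{edge case}: $c_-=0$ and $(-\infty,0]\subset J\subset(-\infty,1)$.
\end{itemize}
Set $F=\R\setminus J$ and $J_0=J\cap(-1,1)$. Let $g(x,y)$ be the Green function of $\C\setminus F$, with singularity $-\ln|x-y|$. The Green energy of a density $\varrho$ is
\begin{equation}\label{eq:energy}
\En(\varrho)=\int_{J_0}\int_{J_0}g(x,y)\varrho(x)\varrho(y)\ud x\ud y.
\end{equation}

We first take $\nu(\mathrm dx)=e^{-\beta nV(x)/2}\ud x$, where $V:\R\to(-\infty,+\infty]$ is a Borel function with $\liminf_{|x|\to\infty}V(x)/\ln|x|>2$. The density of states is the probability density $\psi$, with support $\Sigma$, such that for some constant $l$,
\[
\zeta_V(x):=\frac12V(x)-\int\ln|x-y|\,\psi(y)\ud y-l\ge0\quad\text{on }\R,\qquad \zeta_V=0\quad\text{on }\Sigma.
\]
We assume that $\psi$ exists and that the following conditions hold.
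\begin{itemize}
\item[(V1)] $\Sigma$ is a finite union of compact intervals, and $\psi\in L^p$ for some $p>1$.
\item[(V2)] $\psi(x^*+x)=(1+o(1))\varrho_0(x)$ as $x\to0$.
\item[(V3)] In the edge case, there are $c>0$ and $\delta\in(0,\infty]$ such that $\zeta_V(x^*-x)\ge c\ln(1+x^{\alpha+1})$ for $0<x<2\delta$. In the interior case we put $\delta=\infty$.
\end{itemize}
If $V$ is real analytic and $V(x)/\ln|x|\to\infty$, these conditions hold, up to a reflection, at every point $x^*\in\Sigma$, regular or singular; see \cite{DKM}. At a hard edge, (V3) is trivial. Every $\alpha>-1$ occurs, since one may prescribe $\psi$ and $\zeta_V$ and read off $V$.

\begin{theorem}\label{thm:1}
Let $\beta>0$ and assume {\rm(V1)--(V3)}. Let $E_n(s)$ be the probability that \eqref{eq:ens} has no point in $(x^*+sJ)\cap(x^*-\delta,\infty)$. Put $N=ns^{\alpha+1}$ and $\varrho(x)=ns\,\psi(x^*+sx)$. Then, as $s\to0$ and $N\to\infty$ at arbitrary relative rates,
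\begin{equation}\label{eq:thm1}
\ln E_n(s)=-\frac\beta2\En(\varrho)+\Boh\big(N\ln^3N+N^2\sqrt s\,\big)
=-\Big(\frac\beta2\En(\varrho_0)+o(1)\Big)n^2s^{2\alpha+2}.
\end{equation}
\end{theorem}

Theorem \ref{thm:1} covers all scales between the microscopic and the macroscopic one. The next theorem concerns limiting processes and assumes nothing about the potentials. By a \emph{$\beta$-gas} we mean a point process on $\R$ that is a limit in law, for the vague topology, of ensembles \eqref{eq:ens} with arbitrary sizes and weights. Every scaling or double scaling limit of $\beta$-ensembles is a $\beta$-gas.

\begin{theorem}\label{thm:2}
Let $\beta>0$, and let $\xi$ be a $\beta$-gas with a one-point function $\psi\in L^p_{\rm loc}$, $p>1$, such that $\psi(x)\sim c_+x^\alpha$ as $x\to+\infty$. In the interior case, assume $\psi(x)\sim c_-|x|^\alpha$ as $x\to-\infty$. In the edge case, assume $\psi\in L^1(-\infty,0)\cap L^p(-\infty,0)$. Let $E(s)$ be the probability that $\xi$ has no point in $sJ$, and put $N=s^{\alpha+1}$ and $\varrho(x)=s\,\psi(sx)$. Then, as $s\to+\infty$,
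\begin{equation}\label{eq:thm2}
\ln E(s)=-\frac\beta2\En(\varrho)+\Boh(N\ln^3N)=-\Big(\frac\beta2\En(\varrho_0)+o(1)\Big)s^{2\alpha+2}.
\end{equation}
\end{theorem}

Thus \eqref{eq:FCET} holds with $C=\frac\beta2\En(\varrho_0)$. For a single interval, in terms of Euler's beta function,
\begin{equation}\label{eq:const}
C=\frac{\beta c_+^2}{4(\alpha+1)}\times
\begin{cases}
\mathrm B\big(\frac{\alpha+1}2,\frac12\big)^2,& J=(-1,1),\ c_-=c_+,\\[1mm]
\mathrm B\big(\alpha+1,\frac12\big)^2,& J=(-\infty,1),\ c_-=0.
\end{cases}
\end{equation}

To our knowledge, all earlier proofs of \eqref{eq:FCET} use the structure of a particular process. For $\beta=2$, Riemann--Hilbert methods have been applied to the sine, Airy and Bessel kernels \cite{DIZ,DIK,DKV} and to several Painlev\'e kernels; see for example \cite{CIK,BI,DXZ18}. For general $\beta$, diffusion descriptions have been used in the bulk \cite{VV}, at the regular soft edge \cite{RRV} and at the hard edge \cite{RRZ}. Formula \eqref{eq:const} gives, for instance, the known leading terms $-\beta s^3/24$ of \cite{RRV} ($\alpha=\frac12$, $c_+=\frac1\pi$) and $-\frac23s^6$ of \cite{BI} ($\beta=2$, $\alpha=2$, $c_\pm=\frac4\pi$). Many of these papers also find lower order terms, which we do not. The error in \eqref{eq:thm2} is optimal up to the logarithms, because the expansion in \cite{VV} has a term of order $N$ when $\beta\ne2$.

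For gaps of macroscopic size, the leading order follows from the large deviation principle \cite{BG,AGZ}, and the role of balayage is familiar from planar gases \cite{Adh,Cha}. Such arguments involve errors that grow with $n$. They give no information in the regime of the conjecture, where $n\to\infty$ first.

The Pearcey process has one-point function asymptotic to $\frac{\sqrt3}{2\pi}|x|^{1/3}$. For this density and $\beta=2$, \eqref{eq:const} gives $C=0.1907\ldots$, whereas the constant in \eqref{eq:DXZ} is $0.1771\ldots$. Hence the Pearcey process is not a limit of unitary invariant ensembles \eqref{eq:ens}, whatever the weights. It arises instead from the model
\begin{equation}\label{eq:source}
\frac1Ze^{-n\Tr(V(M)-AM)}\ud M
\end{equation}
on $n\times n$ Hermitian matrices, with a Hermitian source $A$. So the local density no longer determines $C$ once a source is allowed, but one can still ask for the exponent.

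\begin{theorem}\label{thm:3}
In \eqref{eq:source}, let $A$ be arbitrary, and let $V\in C^2(\R)$ satisfy $V(x)/|x|\to\infty$ as $|x|\to\infty$. Let $\mu$ be the mean empirical eigenvalue distribution. Suppose that, for some $s\in(0,1)$ and $K\ge1$, we have $V''\le K$ on $[x^*-5s,x^*+5s]$ and
\begin{equation}\label{eq:dos}
\mu\big(x^*-\tfrac s2,x^*+\tfrac s2\big)\ge K^{-1}s^{\alpha+1},\qquad
\mu(x^*-r,x^*+r)\le Kr^{\alpha+1}\quad\text{for }r\ge s.
\end{equation}
Let $E_n(s)$ be the probability that $M$ has no eigenvalue in $(x^*-s,x^*+s)$. There is a constant $C=C(K,\alpha)$ such that the following bounds hold whenever $ns^{\alpha+1}\ge C$.
\begin{enumerate}
\item[\rm(a)] If $-1<\alpha<1$, then $C^{-1}n^2s^{2\alpha+2}\le-\ln E_n(s)\le Cn^2s^{2\alpha+2}$. For $\alpha=1$, the same holds with an extra factor $\ln(2/s)$ on the right.
\item[\rm(b)] If $\alpha>1$ and $V''\ge1/K$ on $\R$, then $C^{-1}n^2s^{\alpha+3}\le-\ln E_n(s)\le Cn^2s^{\alpha+3}$.
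\end{enumerate}
\end{theorem}

Case (b) does occur. Take $V(x)=x^2/2$, and let the spectrum of $A$ have limiting density $\frac{8}{\pi b^4}x^2\sqrt{b^2-x^2}$ with $b>2$. The limiting density of $M$ then vanishes quadratically at the origin \cite{CKLW}, so \eqref{eq:dos} holds with $\alpha=2$ for each fixed $s$ and all large $n$. The gap exponent is $5$, and not $2\alpha+2=6$. We do not determine the sharp constants in Theorem \ref{thm:3}.

The upper bounds on the gap probabilities come from a convexity property that does not involve the weight. We superimpose two configurations, split the union into its odd and even points, and apply a discrete Pr\'ekopa--Leindler inequality \cite{KL,HKS} to the counting functions. Superposition and decimation are classical operations on spectra \cite{FR}, and the passage from Pr\'ekopa--Leindler to concentration follows an idea of Maurey \cite{Mau}. For the lower bounds we move the particles out of the gap. There we use an identity for random Lagrange polynomials, introduced by Ameur \cite{Ame} for planar gases. It also gives the local law needed for Theorem \ref{thm:1}; for local laws with regular potentials, see \cite{BMP,Pei}.

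Section \ref{sec:ineq} contains these inequalities, and Section \ref{sec:aux} the potential theory. In Section \ref{sec:gap} we bound the gap probability from both sides under a few explicit hypotheses. The three theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}.

\paragraph{Notation.} A configuration is identified with the measure $X=\sum_j\delta_{x_j}$, and a density with the measure it defines. We write $X(f)=\sum_jf(x_j)$, $\bar X(f)=X(f)-\Ex X(f)$, $\Delta(X)=\prod_{i<j}|x_i-x_j|$, and $U^\sigma(z)=-\int\ln|z-y|\,\sigma(\mathrm dy)$. From now on, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\beta$, $J$ and the data in the hypotheses, but not on $n$, $s$, $N$ or the cutoff $R$ introduced below.

\section{Inequalities for the linear statistics}\label{sec:ineq}

\subsection{The logarithmic energy as an integral over intervals}
On the set of bounded intervals $I=(x,y)$, consider the measure $\mm(\mathrm dI)=(y-x)^{-2}\ud x\ud y$. Let $\mm_\eps$ be its restriction to intervals longer than $\eps$, and define
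\begin{equation}\label{eq:ell}
\ell_\eps(r)=\int_\eps^\infty\frac{\min(|r|,t)}{t^2}\ud t=1+\ln\frac{|r|}\eps+\kappa_\eps(r).
\end{equation}
We have $\ell_\eps(r)=|r|/\eps$ for $|r|\le\eps$. The function $\kappa_\eps$ is nonnegative, is supported in $[-\eps,\eps]$, and has integral $\eps$. The intervals of length $t$ containing both $x$ and $y$ have their left endpoints in a set of measure $t-\min(|x-y|,t)$. Hence
\begin{equation}\label{eq:dipole}
\begin{aligned}
\int|\one_I(x)-\one_I(y)|\ud\mm_\eps&=2\ell_\eps(x-y),\\
\int\one_I(z)\big(\one_I(x)-\one_I(y)\big)\ud\mm_\eps&=\ell_\eps(z-y)-\ell_\eps(z-x).
\end{aligned}
\end{equation}
Put
\[
\Di(f)=\frac1{2\pi^2}\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\ud x\ud y.
\]
If $\sigma\in L^p$, $p>1$, has integral zero and is $\Boh(|x|^{-3/2})$ at infinity, then
\begin{equation}\label{eq:planch}
\Lo(\sigma):=\int U^\sigma(x)\sigma(x)\ud x=\int\sigma(I)^2\ud\mm=\Di(U^\sigma),
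\end{equation}
since by Plancherel's theorem all three expressions equal $\frac12\int|\widehat\sigma(k)|^2|k|^{-1}\ud k$.

Let $X$ and $Y$ each consist of $n$ distinct points. List the $2n$ points of $X+Y$ in nondecreasing order. Let $X^{\rm o}$ and $X^{\rm e}$ consist of those with odd and even index, respectively.

\begin{proposition}\label{prop:dec}
With $d(I)=X(I)-Y(I)$, we have
\[
\ln\frac{\Delta(X^{\rm o})\Delta(X^{\rm e})}{\Delta(X)\Delta(Y)}=\int\Big\lfloor\frac{d(I)^2}4\Big\rfloor\ud\mm.
\]
\end{proposition}
\begin{proof}
The intervals shorter than $T$ that contain two given points at distance $r<T$ have $\mm$-measure $\ln(T/r)-1+r/T$. Summing over pairs, we get
\[
\int_{|I|<T}\binom{X(I)}2\ud\mm=\binom n2(\ln T-1)-\ln\Delta(X)+o(1),\qquad T\to\infty,
\]
and likewise for the other three configurations. The integers $X^{\rm o}(I)$ and $X^{\rm e}(I)$ have sum $X(I)+Y(I)$ and differ by at most one. Therefore
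\[
\binom{X(I)}2+\binom{Y(I)}2-\binom{X^{\rm o}(I)}2-\binom{X^{\rm e}(I)}2=\Big\lfloor\frac{d(I)^2}4\Big\rfloor.
\]
Integrate and let $T\to\infty$.
\end{proof}

\subsection{Bounds for the Laplace transform}
For $\phi\in L^1(\mm)\cap L^2(\mm)$, define the bounded continuous function $f_\phi(z)=\int\one_I(z)\phi(I)\ud\mm$.

\begin{proposition}\label{prop:basic}
Let $X$ have the law \eqref{eq:ens}, with any $n$ and $\nu$. For every integer $k\ge0$,
\begin{equation}\label{eq:basic}
\ln\Ex e^{\bar X(f_\phi)}\le\frac{1+2^{-k}}{2\beta}\|\phi\|_2^2+\Big(1+\frac k2\Big)\|\phi\|_1.
\end{equation}
The same bound holds, with $\beta=1$, for the eigenvalues of \eqref{eq:source}.
\end{proposition}
\begin{proof}
In the second case we may assume, by continuity, that $A$ has distinct eigenvalues $a_i$. In both cases, $X$ then has density proportional to $\Delta(X)^\beta W(X)$ with respect to a product measure $\nu^{\otimes n}$. Here $W=1$, or, by the Harish-Chandra--Itzykson--Zuber formula, $\beta=1$ and $W(X)=|\det(e^{na_ix_j})|$. This density is continuous. By first restricting $\nu$ to a compact set and then approximating it weakly, we may assume that $\nu$ has finite support $z_1<\dots<z_m$.

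Write $P(X)$ for the probability of an $n$-element subset $X$ of the support. We have $X^{\rm o}+X^{\rm e}=X+Y$, so the factors coming from $\nu$ are the same in $P(X)P(Y)$ and in $P(X^{\rm o})P(X^{\rm e})$. The kernel $e^{nax}$ is totally positive, so Theorem \ref{thm:Sk} gives $W(X)W(Y)\le W(X^{\rm o})W(X^{\rm e})$. By Proposition \ref{prop:dec},
\[
P(X)P(Y)\le P(X^{\rm o})P(X^{\rm e})\exp\Big(-\beta\int\lfloor d(I)^2/4\rfloor\ud\mm\Big).
\]
For a nonzero integer $d$ we have $\lfloor d^2/4\rfloor\ge(|d|-1)^2/4$. Hence $td-\beta\lfloor d^2/4\rfloor\le t^2/\beta+|t|$ for all $t\in\R$ and $d\in\Z$. Put $f=f_\phi$, so that $X(f)-Y(f)=\int\phi(I)d(I)\ud\mm$. For real $a,b$ we obtain
\[
P(X)e^{(a+b)X(f)}\,P(Y)e^{(a-b)Y(f)}\le e^{Q(b)}\,P(X^{\rm o})e^{aX^{\rm o}(f)}\,P(X^{\rm e})e^{aX^{\rm e}(f)},
\]
where $Q(b)=b^2\|\phi\|_2^2/\beta+|b|\,\|\phi\|_1$.

Encode $X$ by the vector $h_X=(X(-\infty,z_l])_{l=1}^m\in\Z^m$. Then
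\[
h_{X^{\rm o}}=\lceil(h_X+h_Y)/2\rceil,\qquad h_{X^{\rm e}}=\lfloor(h_X+h_Y)/2\rfloor.
\]
Extend the four functions above by zero to $\Z^m$ and apply Theorem \ref{thm:PL}. For $\Lambda(t)=\ln\Ex e^{t\bar X(f)}$, the result is
\[
\Lambda(a+b)+\Lambda(a-b)\le2\Lambda(a)+Q(b).
\]
Taking $a=b$ gives $\Lambda(2b)\le2\Lambda(b)+Q(b)$. Taking $a=0$ gives $\Lambda(b)\le Q(b)$, because $\Lambda\ge0$. Thus
\[
\Lambda(1)\le2^kQ(2^{-k})+\sum_{j=1}^k2^{j-1}Q(2^{-j}),
\]
which is \eqref{eq:basic}.
\end{proof}

\begin{corollary}\label{cor:lip}
Let $X$ be as in Proposition \ref{prop:basic}. Let $f$ be a Lipschitz function that vanishes at $\pm\infty$ and satisfies $|f'(x)|\le r/(r^2+(x-a)^2)$ for some $a\in\R$, $r>0$. Then $\ln\Ex e^{t\bar X(f)}\le2t^2/\beta+\pi|t|$ for all $t\in\R$.
\end{corollary}
\begin{proof}
Since $\mm$ is invariant under affine maps, we may take $a=0$ and $r=1$. With $q(x)=1/(\pi(1+x^2))$, put
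\[
\phi(x,y)=(y-x)^2\big(f'(x)q(y)-q(x)f'(y)\big).
\]
Integration over $x<z<y$ shows that $f_\phi=f$. Also $\|\phi\|_1\le\|f'\|_1\le\pi$ and $|\phi|\le2/\pi$, so $\|\phi\|_2^2\le2$. Apply \eqref{eq:basic} to $t\phi$ with $k=0$.
\end{proof}

Suppose that $\beta$-ensembles $X_i$ converge to a $\beta$-gas $\xi$, and let $f$ be Lipschitz with compact support. Then $X_i(f)$ converges in law, while $\bar X_i(f)$ has uniformly bounded exponential moments of every order. So the means $\Ex X_i(f)$ are bounded, and uniform integrability gives
\begin{equation}\label{eq:conv}
\Ex X_i(f)\to\Ex\xi(f),\qquad \Ex e^{X_i(f)}\to\Ex e^{\xi(f)}.
\end{equation}

\begin{proposition}\label{prop:sharp}
Let $\xi$ be a $\beta$-gas and $L\ge2$. If $f\in C^3(\R)$ is supported in $[-L,L]$ and $|f'''|\le L$, then
\[
\ln\Ex e^{\xi(f)}\le\Ex\xi(f)+\frac{\Di(f)}{2\beta}+C(1+\|f'\|_1)\ln^3L,
\]
where $C$ depends only on $\beta$.
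\end{proposition}
\begin{proof}
By \eqref{eq:conv}, it suffices to treat an ensemble $X$. The density
\[
\sigma(x)=\frac1{\pi^2}\,\mathrm{p.v.}\!\int\frac{f'(y)}{x-y}\ud y
\]
has integral zero and potential $U^\sigma=f$, and $|\sigma(x)|+|\sigma'(x)|\le L^C/(1+x^2)$. Moreover,
\[
\|\sigma\|_1\le C(1+\|f'\|_1)\ln L.
\]
Indeed, for a large constant $C'$, the regions $|x-y|<L^{-C'}$ and $|x|>L^{C'}$ contribute $\Boh(1)$, and on the rest we take absolute values under the integral.

Put $\phi(I)=\sigma(I)\one_{|I|>\eps}$. By \eqref{eq:planch}, $\|\phi\|_2^2\le\Di(f)\le L^C$. Writing $\sigma(I)=\int(\one_I(x)-\one_I(0))\sigma(x)\ud x$, we see from \eqref{eq:ell} and \eqref{eq:dipole} that
\[
\|\phi\|_1\le2\int\ell_\eps(x)|\sigma(x)|\ud x,\qquad f_\phi=-\ell_\eps*\sigma=f-h,\qquad h:=\kappa_\eps*\sigma.
\]
Choose $k=\Boh(\ln L)$ with $2^{-k}\Di(f)\le1$. Then choose $\eps=L^{-C}$ so small that $(1+2^k)|h'(x)|\le1/(1+x^2)$. With this choice, $\|\phi\|_1\le C(1+\|f'\|_1)\ln^2L$. Apply H\"older's inequality to $e^{\bar X(f_\phi)}e^{\bar X(h)}$ with exponents $1+2^{-k}$ and $1+2^k$. By Proposition \ref{prop:basic} and Corollary \ref{cor:lip},
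\[
\ln\Ex e^{\bar X(f)}\le\frac{(1+2^{-k})^2}{2\beta}\Di(f)+\Big(1+\frac k2\Big)\|\phi\|_1+C.\qedhere
\]
\end{proof}

\subsection{Moving one particle}
Let $L_j(y)=\prod_{i\ne j}(y-x_i)/(x_j-x_i)$ be the Lagrange polynomials of $X$. The following inequality is a version of the identity in \cite{Ame}.

\begin{proposition}\label{prop:exch}
If $X$ has the law \eqref{eq:ens} and $a,b\ge0$ are Borel functions, then
\[
\Ex\sum_{j=1}^na(x_j)\int|L_j(y)|^\beta b(y)\,\nu(\mathrm dy)\le\nu(a)\,\Ex X(b).
\]
\end{proposition}
\begin{proof}
If $\Delta(X)\neq0$, then $\Delta(X)|L_j(y)|$ is the value of $\Delta$ at the configuration in which $y$ replaces $x_j$. Now interchange the names of the integration variables $x_j$ and $y$.
\end{proof}

\section{Auxiliary functions}\label{sec:aux}

In this section and the next, $N$ and $\varrho$ are as in Theorem \ref{thm:1} or Theorem \ref{thm:2}, and $N$ is large. We decrease $p$ so that $1<p<2$ and $\alpha p>-1$. In both settings,
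\begin{equation}\label{eq:rho}
\varrho/N\to\varrho_0\ \text{ in }L^p(-1,1),\qquad \|\varrho\|_{L^p(-r,r)}\le CNr^C\quad\text{for all }r\ge1.
\end{equation}
In Theorem \ref{thm:1}, this follows from (V2) for $r\le c/s$, while for $r>c/s$ we use $\|\varrho\|_p\le Cn\le CNr^{\alpha+1}$. In Theorem \ref{thm:2}, it follows from the asymptotics of $\psi$, because any fixed set on which $\psi^p$ is integrable contributes only $\Boh(s^{-\alpha p-1})$ to $\int(\varrho/N)^p$. In particular, $cN\le\varrho(J_0)\le CN$.

\subsection{The Green potential and the balayage}
The Green function of $\C\setminus[1,\infty)$ is given, for real $x,y<1$, by
\begin{equation}\label{eq:g1}
g_1(x,y)=\ln\frac{(\sqrt{1-x}+\sqrt{1-y})^2}{|x-y|}=\int_{\max(x,y)}^1\frac{\mathrm dr}{\sqrt{(r-x)(r-y)}}.
\end{equation}
Since $F\supset[1,\infty)$, we have $0\le g\le g_1$. So $\En$ is continuous on $L^p(-1,1)$, and \eqref{eq:rho} gives the second equalities in \eqref{eq:thm1} and \eqref{eq:thm2}. For $J=(-\infty,1)$, \eqref{eq:g1} yields
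\[
\En(\varrho_0)=\int_0^1\Big(\int_0^r\frac{c_+x^\alpha}{\sqrt{r-x}}\ud x\Big)^2\ud r=\frac{c_+^2\,\mathrm B(\alpha+1,\frac12)^2}{2\alpha+2}.
\]
For $J=(-1,1)$, we have $g(x,y)+g(x,-y)=g_1(x^2,y^2)$, and the substitution $x\mapsto x^2$ reduces $\En(\varrho_0)$ to the same integral. This proves \eqref{eq:const}.

Define the Green potential $G(z)=\int_{J_0}g(z,y)\varrho(y)\ud y$, extended by zero to $F$.

\begin{proposition}\label{prop:green}
\begin{enumerate}
\item[\rm(a)] On the real line, $\Di(G)=\En(\varrho)$ and $\|G'\|_1+\|G'\|_p\le CN$. Also, $G(x)\le CN|x|^{-1/2}$ for $x\le-2$.
\item[\rm(b)] For every $R\ge4$ there is a density $\tau\ge0$ on $F\cap[-R,R]$, of mass $\varrho(J_0)$, such that $\|\tau\|_p\le CN$ and
$\Lo(\tau-\varrho\one_{J_0})\le\En(\varrho)+CN^2/\sqrt R$.
\end{enumerate}
\end{proposition}
\begin{proof}
The harmonic measure of the complement of a segment $[a,b]$, seen from $z$, has density
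\begin{equation}\label{eq:hm}
\frac{1}{\pi\sqrt{(x-a)(b-x)}}\,\Re\frac{\sqrt{(z-a)(z-b)}}{z-x}
\le\frac1{\pi|z-x|}\left|\frac{(z-a)(z-b)}{(x-a)(x-b)}\right|^{1/2}.
\end{equation}
A half-line is the limiting case $b\to\infty$ or $a\to-\infty$. Let $\omega_y$ be the harmonic measure of $\C\setminus F$ seen from $y\in J_0$. On each component of $F$, it is dominated by the harmonic measure for that component alone. So its density is at most
\[
C\sum_e\frac{|y-e|^{1/2}}{|x-e|^{1/2}(|x-e|+|y-e|)},
\]
where $e$ runs over the finite endpoints of $J$. These kernels define bounded operators on $L^p$ for $1<p<2$, by \cite[Theorem 319]{HLP}. Hence the balayage $\varrho^F=\int_{J_0}\omega_y\,\varrho(y)\ud y$ satisfies
\begin{equation}\label{eq:bal}
\|\varrho^F\|_p\le CN,\qquad\varrho^F(x)\le CN|x|^{-3/2}\quad\text{for }|x|\ge2.
\end{equation}
By the basic properties of balayage \cite[Chapter II]{ST}, $\sigma=\varrho\one_{J_0}-\varrho^F$ has mass zero, and $U^\sigma-G$ is constant. Both functions vanish at infinity, so $U^\sigma=G$. By \eqref{eq:planch}, $\Di(G)=\Lo(\sigma)=\En(\varrho)$.

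The derivative $G'$ is a constant multiple of the Hilbert transform of $\sigma$, so $\|G'\|_p\le CN$ by the theorem of M. Riesz. The bound on $G(x)$ for $x\le-2$ follows from \eqref{eq:g1}. For such $x$, either $G$ vanishes near $x$ on the real line, or $G$ is positive and harmonic in the disk of radius $|x|/2$ about $x$. Thus $|G'(x)|\le4G(x)/|x|$, and $\|G'\|_1\le CN$ follows. This proves (a).

For (b), let $t=\varrho^F(\R\setminus[-R,R])\le CN/\sqrt R$, and put $\tau=\varrho^F\one_{[-R,R]}+t\one_{[1,2]}$. Since $U^\sigma=0$ on $F$,
\[
\Lo(\tau-\varrho\one_{J_0})=\Lo(\sigma)+\Lo(\tau-\varrho^F).
\]
Here $\tau-\varrho^F=t\one_{[1,2]}-\varrho^F\one_{|x|>R}$, so \eqref{eq:bal} bounds the last term by $CN^2R^{-1}\ln R$.
\end{proof}

\subsection{Smooth approximations of indicator functions}
By a \emph{bump} with center $a$ and scale $t$ we mean a $C^2$ function supported in $[a-4t,a+4t]$ with $|f^{(i)}|\le Ct^{-i}$ for $i=0,1,2$.

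\begin{proposition}\label{prop:bump}
For $r\ge N$, there is a family of at most $r^C$ bumps, with centers in $[-2r,2r]$ and scales in $[r^{-C},r]$, with the following property. For every interval $I\subset[-r,r]$ there are functions $f_-\le\one_I\le f_+$, each a sum of at most $C\ln r$ of these bumps, such that $\varrho(f_+-f_-)\le1$.
\end{proposition}
\begin{proof}
Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Put $\theta_{a,t}(x)=\theta((x-a)/t)$ and $\eta=2^{-m}r$. Take each $f_\pm$ of the form $\theta_{a,\eta}-\theta_{b,\eta}$, with $a\le b$ in $\eta\Z$ and within $2\eta$ of the endpoints of $I$; take $f_-=0$ if $I$ is too short. By \eqref{eq:rho} and H\"older's inequality, $\varrho(f_+-f_-)\le1$ for a suitable $m=\Boh(\ln r)$. The functions $\theta_{a,t/2}-\theta_{a,t}$ and $\theta_{a,r}-\theta_{b,r}$ are bumps. Telescoping over the dyadic scales from $\eta$ to $r$ gives the decomposition.
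\end{proof}

\section{Asymptotic analysis of the gap probability}\label{sec:gap}

Let $4\le R\le N^2$, and let $J'$ be an open set with $J\cap(-R,R)\subset J'\subset J$. We write
\[
\mathrm{Err}=N\ln^3N+N^2/\sqrt R.
\]

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
Let $\xi$ be a $\beta$-gas such that $|\Ex\xi(I)-\varrho(I)|\le C\ln^2N$ for all intervals $I\subset[-1,1]$. Then
\[
\ln\Prob(\xi(J')=0)\le-\frac\beta2\En(\varrho)+C\,\mathrm{Err}.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:green}(a), there is $\eta=N^{-C}$ such that $|G(x)-G(y)|\le1$ for $|x-y|\le\eta$. Put $t=1+\sup_{x\le-R/2}G(x)\le1+CN/\sqrt R$. Let $f$ be the convolution of $(G-t)_+$ with a standard mollifier supported in $(-\eta,\eta)$.

Then $f\ge0$, $f\ge G-t-1$, $|f'''|\le N^C$, and $f$ vanishes outside $J\cap(-R,R)$. Truncation and mollification increase neither $\Di$ nor the total variation. So $\Di(f)\le\En(\varrho)$ and $\|f\|_\infty\le\|f'\|_1\le CN$. Integration by parts on $(-1,1)$ gives
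\[
\Ex\xi(f)\ge\int_{J_0}f\varrho\ud x-CN\ln^2N\ge\En(\varrho)-C\,\mathrm{Err}.
\]
On the event $\xi(J')=0$ we have $\xi(f)=0$. Proposition \ref{prop:sharp}, with $L=N^C$, therefore yields
\[
\ln\Prob(\xi(J')=0)\le\ln\Ex e^{-\beta\xi(f)}\le-\beta\En(\varrho)+\frac\beta2\En(\varrho)+C\,\mathrm{Err}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
For a configuration $X$, put $H_X(x)=\sum_j\ell_\eps(x-x_j)$.

\begin{proposition}\label{prop:lower}
There is a constant $K_0$ such that the following holds for each fixed $K_1\ge K_0$ and $\eps=N^{-K_1}$. Let $X$ have the law \eqref{eq:ens}. Let $u$ be a deterministic continuous function on $[-R,R]$, and put $\tilde\nu=e^{\beta u}\nu$. Suppose that
\begin{enumerate}
\item[\rm(A)] with probability at least $1/2$, we have $X(J'\setminus J_0)=0$, $|X(I)-\varrho(I)|\le C\ln^2N$ for all intervals $I\subset[-R,R]$, and the oscillation of $H_X-u$ on $[-R,R]$ is at most $C\ln^2N$;
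\item[\rm(B)] $\tilde\nu(B)\ge N^{-C}\tilde\nu(J_0)$ for every interval $B\subset F\cap[-R,R]$ of length $N^{-K_0}$.
\end{enumerate}
Then
\[
\ln\Prob(X(J')=0)\ge-\frac\beta2\En(\varrho)-C\,\mathrm{Err}.
\]
\end{proposition}
\begin{proof}
On the event in (A), we have $X(J_0)\le CN$ and $X([-R,R])\le N^{C_0}$, where $C_0$ depends only on \eqref{eq:rho}. Choose $k$ such that the part $\mathcal G$ of this event on which $X(J_0)=k$ has probability at least $c/N$. Then $|k-\varrho(J_0)|\le C\ln^2N$. Write a configuration in $\mathcal G$ as $X=(\mathbf a,\mathbf y)$, where $\mathbf a\in J_0^k$ and the points of $\mathbf y$ lie outside $J'$.

\emph{New positions.} Take $\tau$ from Proposition \ref{prop:green}(b), and divide $\R$ into consecutive intervals $Q_1,\dots,Q_k$ of equal $\tau$-mass. This mass is at least $1/2$. By H\"older's inequality, $Q_j\cap F\cap[-R,R]$ has measure at least $N^{-C}$. This set has a bounded number of components and contains at most $N^{C_0}$ points of $\mathbf y$. So, for a suitable $K_0$, it contains an interval of length $3N^{-K_0}$ free of $\mathbf y$. Let $B_j$ be the middle third of that interval.

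\emph{Change of energy.} Take any $b_j\in B_j$, and put $\gamma=\sum_j(\delta_{b_j}-\delta_{a_j})$. In the configuration $(\mathbf b,\mathbf y)$, each $b_j$ is at distance at least $\eps$ from all other points. For such pairs $\kappa_\eps=0$ in \eqref{eq:ell}, while $\kappa_\eps\ge0$ for pairs involving some $a_j$. Using also \eqref{eq:dipole}, we find
\begin{align*}
\ln\frac{\Delta(\mathbf b,\mathbf y)}{\Delta(\mathbf a,\mathbf y)}
&\ge\gamma(H_X)+\frac12\iint\ell_\eps(x-x')\,\gamma(\mathrm dx)\gamma(\mathrm dx')\\
&=\gamma(H_X)-\frac12\int\gamma(I)^2\ud\mm_\eps.
\end{align*}
By (A), $\gamma(H_X)\ge\gamma(u)-CN\ln^2N$. Let $\gamma_0=\tau-\varrho\one_{J_0}$. By (A) and the choice of the $Q_j$, we have $|\gamma(I)-\gamma_0(I)|\le C\ln^2N$ for every $I$. Both $\gamma$ and $\gamma_0$ are differences of two measures on $[-R,R]$ of equal mass $\Boh(N)$. So \eqref{eq:dipole} gives $\int(|\gamma(I)|+|\gamma_0(I)|)\ud\mm_\eps\le CN\ln N$. By \eqref{eq:planch},
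\[
\int\gamma(I)^2\ud\mm_\eps\le\Lo(\gamma_0)+CN\ln^3N\le\En(\varrho)+C\,\mathrm{Err}.
\]

\emph{Integration.} Integrate over $b_j\in B_j$ and use (B). For all $(\mathbf a,\mathbf y)\in\mathcal G$, we get
\[
\Xi(\mathbf y):=\int_{(F\cap[-R,R])^k}\Delta(\mathbf b,\mathbf y)^\beta\,\nu^{\otimes k}(\mathrm d\mathbf b)
\ge e^{-\Gamma}\,\tilde\nu(J_0)^k\,e^{-\beta\sum_ju(a_j)}\Delta(\mathbf a,\mathbf y)^\beta,
\]
where $\Gamma=\frac\beta2\En(\varrho)+C\,\mathrm{Err}$. Integrate this over $\{\mathbf a:(\mathbf a,\mathbf y)\in\mathcal G\}$ against the probability measure $\tilde\nu^{\otimes k}/\tilde\nu(J_0)^k$ on $J_0^k$. Then integrate over the set $\mathcal Y$ of all $\mathbf y$ with no point in $J'$ and at most $N^{C_0}-k$ points in $[-R,R]$. The result is
\[
\frac1Z\binom nk\int_{\mathcal Y}\Xi(\mathbf y)\,\nu^{\otimes(n-k)}(\mathrm d\mathbf y)\ge e^{-\Gamma}\Prob(\mathcal G).
\]
By symmetry, the left side is at most
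\[
\Ex\left[\binom{X([-R,R])}{k};\ X(J')=0,\ X([-R,R])\le N^{C_0}\right]\le N^{C_0k}\,\Prob(X(J')=0).
\]
Since $k\le CN$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

We work in the variable $(x-x^*)/s$ and keep the letter $\Sigma$ for the support of $\varrho$. The mass of $\varrho$ is $n$. Up to a constant factor, the weight is
\[
\nu(\mathrm dx)=e^{\beta(U^\varrho(x)-\zeta(x))}\ud x,\qquad\zeta(x)=n\zeta_V(x^*+sx).
\]
Put $J'=J\cap(-\delta/s,\infty)$ and $R=\min(N^2,c/s)$, with $c\le\delta$ so small that $F\cap[-R,R]\subset\Sigma$. Then $\mathrm{Err}=\Boh(N\ln^3N+N^2\sqrt s)$. It remains to check the hypotheses of Propositions \ref{prop:upper} and \ref{prop:lower}. They will follow from an estimate for
\[
\Psi(z)=\sum_j\ln|z-x_j|+U^\varrho(z).
\]
For $z\notin\R$, write $[z]=N+|z|+1/|\Im z|$.

\begin{proposition}\label{prop:local}
There is a random variable $S\ge2$ with $\Ex S\le CN$ such that, almost surely,
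\begin{equation}\label{eq:Psi}
|\Psi(z)-\Psi(i)|\le C\ln(S+[z]),\qquad z\notin\R,
\end{equation}
and, for all $r\ge N$ and all intervals $I\subset[-r,r]$,
\begin{equation}\label{eq:count}
|X(I)-\varrho(I)|\le C\ln r\,\ln(S+r).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:rho}, we can fix $D\ge1$ with $\varrho([-r,r])\le CNr^{D-1}$ for $r\ge1$. Put
\[
b(x)=(1+|x|)^{-D},\qquad\Psi_j(z)=\Psi(z)-\ln|z-x_j|,\qquad m_j=\Psi_j(x_j).
\]
Note that $|L_j(z)|e^{U^\varrho(z)-U^\varrho(x_j)}=e^{\Psi_j(z)-m_j}$. Define
\[
S=2+X(b)+\sum_j\frac{e^{\beta\zeta(x_j)}}{1+x_j^2}\int_\Sigma e^{\beta(\Psi_j(y)-m_j)}b(y)\ud y.
\]
Proposition \ref{prop:exch}, with $a(x)=e^{\beta(\zeta(x)-U^\varrho(x))}/(1+x^2)$ on $\{\zeta<\infty\}$, gives
\begin{equation}\label{eq:ES}
\Ex S\le2+(1+\pi)\Ex X(b)<\infty.
\end{equation}

\emph{Step 1: an upper bound for $\Psi$.} Let $e_1,\dots,e_{2m}$ be the endpoints of $\Sigma$. Let $\lambda$ be Lebesgue measure on $[1,2]\subset\Sigma$, so that $U^\lambda(z)=-\ln(1+|z|)+\Boh(1)$. Set
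\[
h(z)=e^{(D+m)U^\lambda(z)}\prod_{l=1}^{2m}\left|\frac{z-e_l}{i-e_l}\right|^{1/2}.
\]
Since $|i-e_l|/|z-e_l|\le1+|z-i|/|\Im z|$, we have $h(z)\ge[z]^{-C}$. The function $he^{\beta\Psi_j}$ is continuous on the Riemann sphere and subharmonic off $\Sigma$. So its value at $z$ is at most its integral against the harmonic measure $\omega_z$ of the complement of $\Sigma$.

Harnack's inequality in a half-plane and the symmetry $\omega_{\bar z}=\omega_z$ give $\omega_z\le[z]^C\omega_i$. Apply \eqref{eq:hm} on each component of $\Sigma$, and use $|x-e_l|\le(1+|x|)|i-e_l|$ for the other endpoints. This gives $h(x)\,\omega_i(\mathrm dx)\le Cb(x)\ud x$. Therefore
\[
e^{\beta\Psi_j(z)}\le[z]^C\int_\Sigma e^{\beta\Psi_j(y)}b(y)\ud y.
\]
By the definition of $S$, it follows that for all $j$ and $z\notin\R$,
\begin{equation}\label{eq:up}
\Psi(z)+\zeta(x_j)-m_j\le C\ln(S+[z])+(1+2/\beta)\ln(1+|x_j|).
\end{equation}

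\emph{Step 2: a lower bound for $\Psi$.} Let $k\ge1$ be a fixed integer, chosen below. Since $\varrho\ge cN$ on $[1,2]$, the measure $\varrho-k\lambda$ is positive. Let $q$ be the monic polynomial of degree $n-k$ whose zeros are points where the distribution function of $\varrho-k\lambda$ takes the values $\frac12,\frac32,\dots$. Let $w$ be the counting function of these zeros minus that distribution function. Then $|w|\le1$, $w$ has compact support, and
\[
\chi(z):=\ln|q(z)|+U^{\varrho-k\lambda}(z)=-\Re\int\frac{w(t)}{t-z}\ud t,\qquad z\notin\R.
\]
Hence
\[
|\chi(z)-\chi(i)|\le\int\Big|\frac1{t-z}-\frac1{t-i}\Big|\ud t\le C\ln[z].
\]
To reach the real line, note that $\frac12\ln(1+\eta^2/r^2)-\ln^+(\eta/|r|)$ has total variation $2\ln2$ in $r$. Since $\mathrm dw\ge-\varrho\ud t$, we get for $x\in\R$
\[
\chi(x)-\chi(x+i\eta)=-\frac12\int\ln\Big(1+\frac{\eta^2}{(x-t)^2}\Big)\ud w(t)\le2\ln2+\int\ln^+\frac\eta{|x-t|}\,\varrho(t)\ud t.
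\]
By \eqref{eq:rho}, the right side is bounded if $\eta=(N+|x|)^{-C}$. Thus $\chi(x)\le\chi(i)+C_1\ln(N+|x|)$, with $C_1$ independent of $k$. Fix $k\ge C_1+D+1+2/\beta$.

For $z'\notin\R$, the interpolation formula $q(z')=\sum_jq(x_j)L_j(z')$ gives
\[
e^{\chi(z')+kU^\lambda(z')}\le\sum_je^{\chi(x_j)+kU^\lambda(x_j)}\,\frac{e^{\Psi(z')-m_j}}{|z'-x_j|}.
\]
Insert the bounds for $\chi$, and estimate $-m_j$ by \eqref{eq:up} and $\zeta\ge0$. We obtain
\[
[z']^{-C}\le e^{\Psi(z')-\Psi(z)}(S+[z])^C\,X(b).
\]
Since $X(b)\le S$ and $z,z'$ are arbitrary, this proves \eqref{eq:Psi}.

\emph{Step 3: counting points.} Let $f$ be a bump with center $a$ and scale $t$. Extend it to the plane by $\tilde f(x+iy)=f(x)\theta_0(y/t)$, where $\theta_0$ is a fixed smooth cutoff with $\theta_0(0)=1$. Since $\nabla^2\Psi=2\pi(X-\varrho)$, \eqref{eq:Psi} implies
\begin{equation}\label{eq:bumpest}
|X(f)-\varrho(f)|=\frac1{2\pi}\Big|\iint(\Psi-\Psi(i))\nabla^2\tilde f\ud x\ud y\Big|\le C\ln(S+N+|a|+t+1/t).
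\end{equation}
Together with Proposition \ref{prop:bump}, this proves \eqref{eq:count}.

Finally, apply \eqref{eq:bumpest} to bumps that dominate $\one_{[-2^l,2^l]}$. This gives
\[
X(b)\le C\sum_{l\ge0}2^{-lD}\big(N2^{l(D-1)}+\ln(S+N+2^l)\big)\le CN+C\ln S.
\]
By \eqref{eq:ES} and Jensen's inequality, $\Ex S\le CN+C\ln\Ex S$. As $\Ex S$ is finite, $\Ex S\le CN$.
\end{proof}

Taking expectations in \eqref{eq:count}, with $r=N$, verifies the hypothesis of Proposition \ref{prop:upper}. In Proposition \ref{prop:lower} we take $u=-U^\varrho$. Then $\tilde\nu=e^{-\beta\zeta}\ud x$, so (B) holds because $\zeta\ge0$, with equality on $\Sigma$.

We check (A) on the event $S\le N^2$, which has probability at least $1/2$. The bound on $X(I)$ is \eqref{eq:count}. Next, put $\varphi(r)=\ell_1(r)-1-\ln|r+i|$. This function vanishes at infinity and satisfies $|\varphi'(r)|\le C(1+|r|)^{-3}$. By \eqref{eq:ell},
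\[
H_X(x)-u(x)=\Psi(x+i\eps)+\int\varphi\Big(\frac{x-t}\eps\Big)(X-\varrho)(\mathrm dt)+(\kappa_\eps*\varrho)(x)+\text{const}.
\]
For $|x|\le R$, the first term is $\Psi(i)+\Boh(\ln N)$. The second is $\Boh(\ln^2N)$, by integration by parts and \eqref{eq:count}. The third is $\Boh(1)$ by \eqref{eq:rho}, if $K_1$ is large.

It remains to exclude a particle $x_j\in J'\setminus J_0=(-\delta/s,-1]$ in the edge case. By (V3), $\Psi_j$ is subharmonic in the disk of radius $1/2$ about such a particle. The submean inequality and \eqref{eq:Psi} give $m_j\le\Psi(i)+C\ln(N+|x_j|)$. Then \eqref{eq:up}, with $z=i$, gives $\zeta(x_j)\le C\ln(N+|x_j|)$. On the other hand, (V3) and the concavity of the logarithm give
\[
\zeta(x_j)\ge cn\ln(1+s^{\alpha+1}|x_j|^{\alpha+1})\ge cN\ln(1+|x_j|^{\alpha+1}).
\]
For large $N$ these bounds are incompatible. So (A) holds, and \eqref{eq:thm1} follows. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

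Dividing the points of $\xi$ by $s$ gives a $\beta$-gas $\xi_s$ with one-point function $\varrho$. Take $R=N^2$. The upper bound in \eqref{eq:thm2} is then Proposition \ref{prop:upper} with $J'=J$.

For the lower bound, fix $T\ge10R$ and put $J'=J\cap(-T,T)$. Let $\beta$-ensembles $X_i$ converge to $\xi_s$. Since $J'$ is open, the configurations with no point in $J'$ form a closed set. Hence
\[
\Prob(\xi_s(J')=0)\ge\limsup_i\Prob(X_i(J')=0).
\]
As $T\to\infty$, the left side tends to $E(s)$. So it suffices to verify (A) and (B) for $X=X_i$ with $i$ large, with constants independent of $i$ and $T$.

By \eqref{eq:conv}, the mean measures of $X_i$ converge vaguely to $\varrho$, which has no atoms. We may therefore assume that
\begin{equation}\label{eq:approx}
|\Ex X(I)-\varrho(I)|\le e^{-N}\quad\text{for all intervals }I\subset[-T,T].
\end{equation}
By Corollary \ref{cor:lip}, $\Ex X([-2R,2R])^2\le N^C$. Since $0\notin F$, the asymptotics of $\psi$ give $\varrho\ge N^{-C}$ on $F\cap[-R,R]$. So there is a constant $D$ such that every interval $B$ as in (B) satisfies
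\begin{equation}\label{eq:hit}
\Prob(X(B)\ge1)\ge\frac{(\Ex X(B))^2}{\Ex X(B)^2}\ge N^{-D}.
\end{equation}
By \eqref{eq:rho} and \eqref{eq:approx}, we can then fix $\eps=N^{-K_1}$ such that
\begin{equation}\label{eq:miss}
\Ex X([y-\eps,y+\eps])\le\tfrac14N^{-D},\qquad|y|\le1.
\end{equation}

\emph{Condition {\rm(A)}.} The set $J'\setminus J_0$ is empty in the interior case. In the edge case, $\Ex X(J'\setminus J_0)\le\int_{-\infty}^{-s}\psi\ud x+e^{-N}=o(1)$. Next, take the family of bumps in Proposition \ref{prop:bump} with $r=R$. By Corollary \ref{cor:lip} and a union bound, with probability $1-o(1)$ all of them satisfy $|\bar X(f)|\le C\ln N$. Together with \eqref{eq:approx}, this gives the required bound on $X(I)-\varrho(I)$.

Define
\[
u(x)=\Ex[H_X(x)-H_X(0)],\qquad\Phi(x)=H_X(x)-H_X(0)-u(x).
\]
By \eqref{eq:dipole}, $\Phi(x)=\bar X(f_\phi)$ for $\phi(I)=(\one_I(0)-\one_I(x))\one_{|I|>\eps}$, and $\|\phi\|_1=\|\phi\|_2^2=2\ell_\eps(x)$. Proposition \ref{prop:basic} gives $\Ex e^{|\Phi(x)|}\le N^C$ for $|x|\le R$.

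Also, $\Phi'(x)=\bar X(\ell_\eps'(x-\cdot))$ almost everywhere. The function $\ell_\eps'(r)$ is the sum of $r/\max(r^2,\eps^2)$ and a function bounded by $\eps^{-1}\one_{[-\eps,\eps]}$. Corollary \ref{cor:lip} applies to $\eps/2$ times the first summand. Thus $\Ex\Phi'(x)^2\le N^C$ for $|x|\le R$. By the Cauchy--Schwarz inequality,
\[
\Ex\sup_{[-R,R]}e^{|\Phi|/2}\le1+\frac12\,\Ex\int_{-R}^R|\Phi'|e^{|\Phi|/2}\ud x\le N^C.
\]
Hence, for a suitable constant $C_2$,
\begin{equation}\label{eq:sup}
\Prob\Big(\sup_{[-R,R]}|\Phi|>C_2\ln N\Big)\le\tfrac14N^{-D}.
\end{equation}
This proves (A).

\emph{Condition {\rm(B)}.} Fix $B$ and $y\in J_0$. By \eqref{eq:hit}--\eqref{eq:sup}, the following three events hold together with probability at least $\frac12N^{-D}$: some $x_j$ lies in $B$; no particle lies within $\eps$ of $y$; and $|\Phi|\le C_2\ln N$ on $[-R,R]$. In that case, \eqref{eq:ell} gives
\[
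\ln|L_j(y)|\ge H_X(y)-H_X(x_j)-\ell_\eps(y-x_j)\ge u(y)-u(x_j)-C\ln N.
\]
Proposition \ref{prop:exch}, with $a=e^{\beta u}\one_B$ and $b=\one_{J_0}$, now gives
\[
N^{-C}\tilde\nu(J_0)\le\tilde\nu(B)\,\Ex X(J_0)\le CN\tilde\nu(B).
\]
This is (B), and \eqref{eq:thm2} follows. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:p3}

Let $X$ be the eigenvalues in the variable $(x-x^*)/s$, and put $N=ns^{\alpha+1}$. Corollary \ref{cor:lip} applies to $X$.

\subsection{Upper bounds for $E_n(s)$}
Fix a smooth $f$ with $\one_{[-1/2,1/2]}\le f\le\one_{[-3/4,3/4]}$. By \eqref{eq:dos}, $\Ex X(f)\ge N/K$. For $t>0$, Corollary \ref{cor:lip} gives
\[
\ln E_n(s)\le\ln\Ex e^{-tX(f)}\le-tN/K+C(t^2+t).
\]
Taking $t$ to be a small multiple of $N$, we obtain $\ln E_n(s)\le-cN^2$, as required in (a).

In case (b), the function $n\Tr(V(M)-AM)$ is $n/K$-uniformly convex in the Hilbert--Schmidt norm, by Klein's lemma. Every $1$-Lipschitz function $d$ of $M$ therefore satisfies $\Prob(d\le\Ex d-t)\le e^{-nt^2/(2K)}$; see \cite[Section 4.4]{AGZ}. Let $d(M)$ be the distance from $M$ to the set of matrices with no eigenvalue in $(x^*-s,x^*+s)$. The Hoffman--Wielandt inequality gives $d\ge\frac s4\sqrt{X(f)}$. By Corollary \ref{cor:lip}, $X(f)\ge N/(2K)$ with probability at least $1/2$, so $\Ex d\ge cs\sqrt N$. Hence
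\[
E_n(s)=\Prob(d=0)\le e^{-cns^2N}=e^{-cn^2s^{\alpha+3}}.
\]

\subsection{Lower bounds for $E_n(s)$}
The joint density of $X$ is
\[
P(\mathbf x)=\mathrm{const}\cdot\Delta(\mathbf x)^2\,e^{-n\sum_jV(x^*+sx_j)}\int_{U(n)}e^{ns\Tr(AU\mathrm{diag}(\mathbf x)U^*)}\ud U.
\]
The last factor is log-convex in $\mathbf x$, by H\"older's inequality. For $a\in(-1,1)$, put
\[
v_a(x)=\sgn(x-a)\big(2-\tfrac12|x-a|\big)_+,\qquad T_a(x)=x+v_a(x).
\]
On $\R\setminus\{a\}$, the map $T_a$ is increasing and omits $(-1,1)$. It has derivative at least $1/2$, and it is the identity outside $(-5,5)$. Apply it to every coordinate. A change of variables and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\ln E_n(s)\ge\Ex\ln\frac{P(T_a\mathbf x)}{P(\mathbf x)}-\Ex X(-5,5)\ln2.
\end{equation}
Put $r_{ij}=(v_a(x_i)-v_a(x_j))/(x_i-x_j)\ge-1/2$. For $r\ge-1/2$ we have $r-\ln(1+r)\le\min(|r|,r^2)$. Using the log-convexity and $V''\le K$, we get
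\[
\ln\frac{P(T_a\mathbf x)}{P(\mathbf x)}\ge\sum_jv_a(x_j)\,\partial_j\ln P-2\sum_{i<j}\min(|r_{ij}|,r_{ij}^2)-2Kns^2X(-5,5).
\]

Insert this in \eqref{eq:jensen} and average over $a\in(-1,1)$. The average $\bar v$ of $v_a$ is supported in $[-5,5]$, and $|\bar v'|\le2$. By integration by parts, the first sum contributes $-\Ex X(\bar v')\ge-CN$.

In the second sum, a term vanishes unless one of its two points, say $x_i$, lies in $(-5,5)$. We have $|r_{ij}|\le\frac12$ if $a$ is not between $x_i$ and $x_j$, and $|r_{ij}|\le\frac12+4/|x_i-x_j|$ otherwise. So the average of $|r_{ij}|$ is at most $5/2$. If $|x_j|\ge10$, then also $r_{ij}^2\le16/x_j^2$. The averaged sum is therefore at most $CX(-5,5)X(h)$, where $h(x)=1/(1+x^2)$. By the Cauchy--Schwarz inequality, Corollary \ref{cor:lip} and \eqref{eq:dos}, its expectation is at most $CN(1+\Ex X(h))$. Altogether,
\[
-\ln E_n(s)\le CN\big(1+ns^2+\Ex X(h)\big).
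\]
Finally, \eqref{eq:dos} gives
\[
\Ex X(h)\le Cns^2\int_s^\infty\frac{\min(r^{\alpha+1},1)}{r^3}\ud r\le C\times
\begin{cases}
N,&\alpha<1,\\ N\ln(2/s),&\alpha=1,\\ ns^2,&\alpha>1.
\end{cases}
\]
Since $ns^2\le N$ for $\alpha\le1$ and $ns^2\ge N$ for $\alpha>1$, the remaining bounds in (a) and (b) follow. \qed

\appendix
\section{Two discrete inequalities}

The following known results were used in the proof of Proposition \ref{prop:basic}. The first is the case $\lambda=1/2$ of \cite[Theorem 1.2]{HKS}; for $m=1$ it is due to Klartag and Lehec \cite{KL}. Integer parts are taken coordinatewise.

\begin{theorem}\label{thm:PL}
Let $f_1,f_2,f_3,f_4:\Z^m\to[0,\infty)$ satisfy
\[
f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)f_4\big(\lceil\tfrac{x+y}2\rceil\big),\qquad x,y\in\Z^m.
\]
Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$, where the sums are over $\Z^m$.
\end{theorem}

The second is a case of Skandera's inequalities \cite{Ska}, in the form given by Farber and Postnikov \cite[Section 6]{FP}.

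\begin{theorem}\label{thm:Sk}
Consider an $n\times m$ matrix whose $n\times n$ minors $W(X)$, indexed by the $n$-element sets $X$ of columns, are all positive. Then $W(X)W(Y)\le W(X^{\rm o})W(X^{\rm e})$ for all such sets $X,Y$, where $X^{\rm o}$ and $X^{\rm e}$ are defined as in Proposition \ref{prop:dec}.
\end{theorem}

\end{document}
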